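\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\bC}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\bQ}{\bar Q}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}

\title{The maximal noncentral extension of the $AdS_5\times S^5$ superalgebra:\\
string, three-brane and five-brane charges together}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Jacobi identities for the extension of $\mathrm{psu}(2,2|4)$ by
supercommuting $F1/D1$, $D3$ and $D5/NS5$ charges. Lee and Park formulated this
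problem and solved it for the $F1/D1$ charge alone, finding $899$ complex brane
charges. We show that every solution is a quotient of one maximal extension, and
we determine all of its composition multiplicities. It has $22{,}295{,}373{,}281$
real brane charges, of which $9{,}833{,}302{,}753$ cannot be split off by
redefining the supercharges. Contrary to expectation, the three kinds of charge
are not independent. The $D3$ charge vanishes whenever the $D5/NS5$ charge does,
and every combination which respects this rule occurs.
\end{abstract}

\section{Introduction and summary}

A soliton or a brane enters the supersymmetry algebra through a topological term
in the anti-commutator of the supercharges \cite{WO,AGIT}. In flat space such terms
can be taken to commute with the supercharges, and each may be added independently
of the others. In anti-de Sitter space the supercharges close on rotations, so a
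tensorial charge cannot commute with them. Early proposals replaced the isometry
superalgebra by a larger one such as $\mathrm{osp}(1|32)$ \cite{FP,KS,MPZ}. Peeters
and Zamaklar argued that new fermionic charges are needed instead, if the brane
charges are to vanish on the graviton multiplet \cite{PZ}. Related extensions in a
matrix model were studied in \cite{AST}.

Lee and Park turned this observation into a definite algebraic problem for
$AdS_5\times S^5$ \cite{LP}. Their brane charges supercommute and form a
representation of the unextended superalgebra. Those which appear in the
anti-commutators transform under $\mathrm{su}(2,2)\oplus\mathrm{su}(4)$ as $(6,6)$
for $F1/D1$, as $(15,15)$ for $D3$, and as $(10,10)$ for $D5/NS5$. They solved the
constraints with only the first charge present and found a multiplet of complex
dimension $899$. They left the general case open, expecting that the three kinds of
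brane would be able to exist separately.

On the mathematical side, Su and Zhang computed the second cohomology of
$\mathrm{sl}(m|n)$ with coefficients in irreducible modules and in Kac modules
\cite{SZ}. This decides which single multiplets of those two kinds support a
nontrivial extension. The problem of \cite{LP} allows arbitrary indecomposable
multiplets, and it forbids three tensor components of the cocycle. We are not aware
of an earlier solution.

We solve it here under the assumptions of \cite{LP}. We show that (i) every extension
is a quotient of a unique maximal one, whose character is (\ref{MAIN}); (ii) the part
which cannot be removed by redefining the supercharges is exactly its principal
block; and (iii) a set of brane charges can be nonzero, with the others zero, if and
only if it does not contain $D3$ without $D5/NS5$. The sizes of the maximal
extensions are as follows.
\begin{center}
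\begin{tabular}{lr}
charges allowed & number of real brane charges\\ \hline
$F1/D1$ (the case of \cite{LP}) & $1{,}798$\\
$D5/NS5$ & $48{,}392$\\
$F1/D1$ and $D5/NS5$ & $1{,}966{,}082$\\
$D3$ & $0$\\
$F1/D1$ and $D3$ & $1{,}798$\\
all three & $22{,}295{,}373{,}281$\\
all three, irremovable part & $9{,}833{,}302{,}753$
\end{tabular}
\end{center}

Section \ref{setting} fixes the notation. Section \ref{reps} collects the facts we
need about finite representations, chiefly the diagram calculus of Brundan and
Stroppel. The results are derived in section \ref{main}. The main step there is to
recognise the absence of the forbidden components as the off-diagonal part of a
Casimir operator, whose kernel can be read from the diagrams. Section
\ref{comments} contains comments, and the Appendix evaluates the dimensions.

\section{The unextended superalgebra\label{setting}}

We work over $\bC$ with $\g=\mathrm{gl}(4|4)=\kk\oplus\p$. The even part $\kk$ is
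spanned by $A^\beta_\alpha$ and $B^j_i$. The odd part $\p=\p_+\oplus\p_-$ is spanned
by $Q_{\alpha i}$ and $\bQ^{\alpha i}$, with
\begin{equation}
\{\bQ^{\beta j},Q_{\alpha i}\}=\delta^j_iA^\beta_\alpha-\delta^\beta_\alpha B^j_i,\qquad
[A^\beta_\alpha,Q_{\gamma i}]=\delta^\beta_\gamma Q_{\alpha i},\qquad
[B^j_i,Q_{\alpha k}]=\delta^j_kQ_{\alpha i}.
\label{alg}
\end{equation}
Upper indices transform dually. Setting the centre to zero and omitting the
$\mathrm u(1)_Y$ generator gives the complexification of $\mathrm{psu}(2,2|4)$, which
is called $\mathrm{su}(2,2|4)$ in \cite{LP}. As there, $\mathrm u(1)_Y$ serves only
for bookkeeping. We identify modules which differ by a shift of parity.

For a $\kk$-module $W$ put
\begin{equation}
I(W)=U(\g)\otimes_{U(\kk)}W,\qquad P=I(\bC).
\end{equation}
These are projective in the category of finite dimensional integrable modules, and
$\dim I(W)=2^{32}\dim W$. If $W$ is a $\g$-module, then $I(W)=P\otimes W$. Since
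$\Lambda^{32}\p$ is trivial, $I(W)$ is also the space of sections of a homogeneous
bundle on the purely odd coset space of $\g$ by $\kk$. The Berezin integral therefore
gives a nondegenerate invariant pairing of $I(W)$ with $I(W^*)$. See \cite{She} for
more on these modules.

\section{Finite representations and their diagrams\label{reps}}

\subsection{Cups, circles and translations\label{diagrams}}

The statements in this subsection are those of \cite{BS2,BS4}, except for the last one.

Let $K(x|y)$ be the Kac module whose top floor is killed by the $Q$'s and has highest
weights $h,h'$ under $A,B$. Here $x_r=h_r+5-r$ and $y_r=h'_r+5-r$. Mark an integer
by $>$ if it occurs only in $x$, by $<$ if only in $y$, and by $\times$ if in both.
The marks $>$ and $<$ form the \emph{core}, which labels the block. The
\emph{principal} block has empty core. Join each $\times$ to an unmarked vertex on its
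right, as one matches brackets, and attach rays to the other unmarked vertices. This
cup diagram $\lambda$ labels an irreducible module $L(\lambda)$ and its projective
cover $P(\lambda)$. The trivial module has the cups $(1,8)(2,7)(3,6)(4,5)$.

The module $P(\lambda)$ is filtered by the Kac modules obtained by placing one
$\times$ at either end of each cup. These are exactly the Kac modules which contain
$L(\lambda)$, and each contains it once.

To obtain $\Hom(P(\mu),P(\lambda))$, reflect $\mu$ into a diagram of caps and glue it
on top of $\lambda$. The space is zero unless every line \emph{propagates} from bottom
to top. In that case it is a tensor product of one copy of $\bC[\xi]/\xi^2$ for each
circle, and $\xi$ acts as zero on a line. Its dimension is the multiplicity of $L(\mu)$
in $P(\lambda)$. The Kac modules which contribute correspond to the orientations in
which all lines run upwards, a vertex being $\times$ where the strand passes down.
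Maps compose by surgery. Merging two components is multiplication, and a circle split
off from a line receives the label $\xi$. Two irreducible modules whose diagrams differ
by one surgery have a nonsplit extension.

Let $V=\bC^{4|4}$, and normalise the split Casimir $\Omega\in\g\otimes\g$ to be the
graded flip on $V\otimes V$. Let $F_aN$ be its generalised eigenspace on $N\otimes V$
with eigenvalue $a-4$, and $E_aN$ that on $N\otimes V^*$ with eigenvalue $4-a$. These
functors are exact and biadjoint, and $(F_aN)^*=E_{8-a}N^*$. On Kac modules, $F_a$ moves
an $x$ from $a$ to $a+1$ or a $y$ from $a+1$ to $a$, and $E_a$ does the reverse.
Write $\bullet$ for a vertex outside the core. Then $F_a$ vanishes unless the vertices
$a,a+1$ are of one of the following types.
\begin{itemize}
\item For $(>,\bullet)$ and $(\bullet,<)$, it is an equivalence.
\item For $(>,<)$, it creates the cup $(a,a+1)$.
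\item For $(\bullet,\bullet)$, both $F_a$ and $E_a$ kill exactly those irreducible
modules which lack the cup $(a,a+1)$. The functor $E_aF_a$ joins the two strands
arriving at $a$ and $a+1$, and then creates the cup $(a,a+1)$. We call these two
pieces the \emph{new arcs}.
\end{itemize}
Finally, $E_a$ and $F_a$ form an $\mathrm{sl}_2$-categorification \cite{BLW}, so
\cite[Theorem 5.27]{CR} applies. Let $X$ be the action of $\Omega$ on $F_a$, and
$\eta_a$ the unit of the adjunction. On a block of type $(>,<)$ the map
$(\eta_a,X\eta_a):\mathrm{Id}\oplus\mathrm{Id}\to E_aF_a$ is an isomorphism. On a block
of type $(<,>)$ the counit, with and without $X$, likewise gives
$F_aE_a\cong\mathrm{Id}\oplus\mathrm{Id}$.

\subsection{Characters\label{chars}}

We write $[N]$ for the character of $N$, which determines its composition factors.
Extend $[K(x|y)]$ antisymmetrically in $x$ and in $y$, allow shorter lists, and multiply
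by concatenation. Put
\begin{equation}
w_j=[K(j|j)],\qquad \ell_a=\sum_{j\le a}(-1)^{a-j}w_j .
\end{equation}
Such geometric series are familiar from atypical character formulae. In the principal
block, the multiplicity of $L(\mu)$ in a product of four $\ell$'s is a sum over the
assignments of the factors to the caps of $\mu$. Assigning $\ell_a$ to the cap $(b,c)$
gives $(-1)^{a-b}$ if $b\le a<c$, and zero otherwise.

We need one variant of this rule. Let $R$ be the Kac sum of a cup diagram which is one
cup short, and suppose that none of its cups passes between $a$ and $a+1$. Then
$\ell_aR$ counts, with a factor $2$ for each circle, those $\mu$ for which the only
non-propagating line joins the two lower rays nearest to that gap. Indeed, the extra
$\times$ must lie on the non-propagating line. Its positions at the two ends of a cup
cancel, and so do those on the two rays unless the gap separates them. Moreover the line
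cannot enclose another ray. The same argument applies to $\ell_a\ell_bR$ when at least
two rays lie between the two gaps.

The module $I(W)$ is filtered by the Kac modules whose top floors make up
$\Lambda\p_+\otimes W$. For $P$ these are the modules $K_\nu$ with $(h,h')=(\nu,\nu')$,
where $\nu$ is a Young diagram in the $4\times4$ square and $\nu'$ is its transpose.
Each mirror pair $\{j,9-j\}$, $1\le j\le4$, then carries $>>$, or $<<$, or a single
$\times$. Hence $P$ is a sum of indecomposable projectives in $19$ different blocks, and
in each of them the cups join the mirror pairs outside the core. Let $R_n$ be the sum of
all such configurations on the innermost $n$ pairs with equally many $>$ and $<$. Thus
$[P]=R_4$.

\section{Noncentral extensions with all the brane charges\label{main}}

\subsection{The maximal extension}

Following \cite{LP}, let the brane charges span an abelian ideal $N$, and let
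$c(u,v)\in N$ be the brane term in the anti-commutator of $u,v\in\p$. We write the
adjoint action on $N$ as multiplication. The Jacobi identities say that $N$ is a
representation of the unextended superalgebra, that $c$ is covariant, and that
\begin{equation}
u\,c(v,w)+v\,c(w,u)+w\,c(u,v)=0 .
\label{jacobi}
\end{equation}
The components of $c$ are $Z_{\alpha i,\beta j}=c(Q_{\alpha i},Q_{\beta j})$, its
conjugate $\bar Z$, and $H^{\beta j}_{\alpha i}=c(Q_{\alpha i},\bQ^{\beta j})$. The parts
of $Z$ antisymmetric and symmetric in $\alpha,\beta$ are the $F1/D1$ and $D5/NS5$
charges. No brane corresponds to the traces of $H$, so one imposes
\begin{equation}
H^{\alpha j}_{\alpha i}=0,\qquad H^{\beta i}_{\alpha i}=0 .
\label{traceless}
\end{equation}
Then $H$ is the $D3$ charge. By an \emph{extension} we mean a solution in which $N$ is
generated by the values of $c$.

Consider the standard relative resolution
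\begin{equation}
I(S^3\p)\xrightarrow{\,d\,}I(S^2\p)\xrightarrow{\,d\,}I(\p)\xrightarrow{\,d\,}P\to\bC\to0,
\label{koszul}
\end{equation}
where $d$ moves one factor of $\p$ into $U(\g)$. It is exact because its associated
graded complex is the Koszul complex. A covariant $c$ is the same as a module map
$I(S^2\p)\to N$, and (\ref{jacobi}) says that this map kills the image of $d$. Let $M$ be
the quotient of $I(S^2\p)$ by that image and by the submodule generated by the traces
(\ref{traceless}). Then \textbf{the extensions are exactly the quotients of $M$.}
Conjugation preserves the relations, so $\dim_\bC M$ is the number of real brane charges.

Let $\sum q_n\otimes q^n$ be the part of $\Omega$ in $\p\otimes\p$. The traces are
spanned by $\sum q_n\cdot[q^n,\Phi]\in S^2\p$ with $\Phi\in\kk$. Define
\begin{equation}
D:I(\kk)\to I(\p),\qquad D(1\otimes\Phi)=\sum q_n\otimes[q^n,\Phi],\qquad C=\coker D .
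\label{defD}
\end{equation}
The exactness of (\ref{koszul}) gives
\begin{equation}
0\to M\to C\to P\to\bC\to0 .
\label{MC}
\end{equation}
The problem is therefore to find $C$. Before doing so we treat the quotients in which
one kind of brane is absent.

\subsection{Extensions without three-branes}

If $H=0$, then (\ref{jacobi}) gives $\bQ Z=0=Q\bar Z$. The multiplet is the direct sum of
\begin{equation}
\coker\big(\Lambda\p_+\otimes S^3\p_+\to\Lambda\p_+\otimes W\big)
\label{chiral}
\end{equation}
and its conjugate, where $W\subset S^2\p_+$ consists of the charges retained. For
$W=S^2\p_+$ the Koszul complex gives the dimension
$16\cdot2^{16}-(2^{16}-1)=983{,}041$.

In general the dual of (\ref{chiral}) is the space of linear syzygies of the ideal
generated by the quadrics $W^*$. These quadrics are the $2\times2$ minors of a
$4\times4$ matrix for $F1/D1$, and its generalised $2\times2$ permanents for $D5/NS5$.
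Their syzygies, and the action of the superalgebra on them, are known
\cite{Las,AW,RW}. The minors give floors of dimension $36,160,315,288,100$, which is the
multiplet of \cite{LP}. For the permanents, \cite[Theorem 3.1]{RW} gives one copy of each
pair of hooks $(2+m,1^n)$, $(2+n,1^m)$ with $0\le m,n\le3$, on floor $m+n$. The
five-brane multiplet thus has the complex dimension
\begin{equation}
100+800+3075+6496+7700+4800+1225=24{,}196 .
\end{equation}

\subsection{Extensions without five-branes\label{nogo}}

Now set the $D5/NS5$ charge and its conjugate to zero in $M$. The mixed Jacobi identity is
\begin{equation}
Q_{\gamma k}H^{\beta j}_{\alpha i}+Q_{\alpha i}H^{\beta j}_{\gamma k}
+\bQ^{\beta j}Z_{\gamma k,\alpha i}=0 .
\label{mixed}
\end{equation}
Symmetrising it and its conjugate removes $Z$ and $\bar Z$:
\begin{align}
Q_{\gamma k}H^{\beta j}_{\alpha i}+Q_{\alpha i}H^{\beta j}_{\gamma k}
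+Q_{\alpha k}H^{\beta j}_{\gamma i}+Q_{\gamma i}H^{\beta j}_{\alpha k}&=0,\label{sym1}\\
\bQ^{\rho l}H^{\beta j}_{\alpha i}+\bQ^{\beta j}H^{\rho l}_{\alpha i}
+\bQ^{\beta l}H^{\rho j}_{\alpha i}+\bQ^{\rho j}H^{\beta l}_{\alpha i}&=0 .
\end{align}
Taking traces and using (\ref{traceless}), we see that the three tensors
\begin{equation}
T^{\beta}_{\gamma\alpha i}=Q_{\gamma j}H^{\beta j}_{\alpha i},\qquad
U^{lj\beta}_i=\bQ^{\rho l}H^{\beta j}_{\rho i},\qquad
\bQ^{\rho l}H^{\beta j}_{\alpha l}
\label{TU}
\end{equation}
are antisymmetric in $(\gamma,\alpha)$, $(l,j)$ and $(\rho,\beta)$ respectively. In
particular $T$ and $U$ are traceless. Define
\begin{equation}
G^{\beta j}_{\alpha i}=\bQ^{\gamma j}T^\beta_{\gamma\alpha i},\qquad
G'^{\beta j}_{\alpha i}=Q_{\alpha l}U^{lj\beta}_i,\qquad
G''^{\beta j}_{\alpha i}=Q_{\rho i}\bQ^{\rho l}H^{\beta j}_{\alpha l}.
\end{equation}
They satisfy
\begin{equation}
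G+G'=-8H,\qquad G'+G''=zH,
\label{GG}
\end{equation}
with $z$ in the centre of $U(\g)$. The first relation is
$\{\bQ^{\gamma j},Q_{\alpha l}\}H^{\beta l}_{\gamma i}=8H^{\beta j}_{\alpha i}$, which
follows from (\ref{alg}). For the second, apply $\bQ^{\gamma k}$ to (\ref{sym1}). The
first term is a linear function of the quadratic Casimir acting on $H$. After
anti-commuting, the other three terms are $0$, $-G'$ and $-G''$, up to multiples of $H$.

Next apply $Q_{\gamma j}$ to the second relation. The term
$Q_{\gamma j}Q_{\alpha l}U^{lj\beta}_i$ is symmetric in $\gamma,\alpha$, whereas $zT$ is
antisymmetric. The third antisymmetry in (\ref{TU}) and
$\{Q_{\gamma j},\bQ^{\beta l}\}H^{\rho j}_{\alpha l}=0$ give
\begin{equation}
Q_{\gamma j}G''^{\beta j}_{\alpha i}=-Q_{\rho i}\bQ^{\beta l}T^\rho_{\gamma\alpha l},
\end{equation}
which is antisymmetric too. So the symmetric term vanishes by itself, and the first
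relation yields
\begin{equation}
Q_{\gamma j}G^{\beta j}_{\alpha i}=-8\,T^\beta_{\gamma\alpha i}.
\label{QG}
\end{equation}

Write an element of $N\otimes V^*$ as a pair $(u_\gamma,v^j)$. The operator $-\Omega$ is
\begin{equation}
(u_\gamma,v^j)\mapsto\big(A^\rho_\gamma u_\rho-Q_{\gamma j}v^j,\;
\bQ^{\rho j}u_\rho+B^j_lv^l\big).
\end{equation}
For fixed $\alpha,i,\beta$ it sends $(T,0)$ to $(3T,G)$. By (\ref{QG}), and because
$G=-8H-G'$ is traceless in $i,j$, it sends $(0,G)$ to $(8T,-4G)$. Hence $(T,-G)$ has the
eigenvalue $-5$, which belongs to $E_{-1}$.

On the other hand, (\ref{mixed}) gives
$T^\beta_{\gamma\alpha i}=-\bQ^{\beta j}Z_{\gamma j,\alpha i}$. So $T$ and $G$ lie in the
submodule generated by $Z$, which is a quotient of $I(S^2\p_+)$. The Kac modules in the
latter have all $x_r,y_r\ge1$, and $E_{-1}$ kills them. Therefore $T=0$. The automorphism
$Q_{\alpha i}\leftrightarrow\bQ^{i\alpha}$, $A^\beta_\alpha\leftrightarrow-B^\alpha_\beta$
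preserves the hypotheses and exchanges $T$ with $U$, so $U=0$ as well. Now (\ref{GG})
gives $H=0$. Thus \textbf{the $D3$ charge vanishes in every extension without $D5/NS5$
charges.}

\subsection{The trace condition as part of a Casimir operator\label{casimir}}

We return to $C$. Consider
\begin{equation}
\cP=P\otimes V\otimes V^*=I(\End V)=\cP_+\oplus\cP_-,\qquad \cP_+=I(\kk),\quad\cP_-=I(\p).
\end{equation}
Let $\sigma$ be the parity matrix on $V$, and let $s,t$ be the endomorphisms of
$I(\End V)$ induced by left and right multiplication by $\sigma$. Then $st=\pm1$ on
$\cP_\pm$. Formula (\ref{defD}) defines $D$ on all of $\cP$. We split it as $D=D_1+D_2$,
according to whether $q^n$ acts on $V$ or on $V^*$. The operator $D_1$ anti-commutes with
$s$ and commutes with $t$, and $D_2$ does the opposite. Similar operators are used in
\cite{EFM} for ordinary symmetric pairs.

Let $\eta:P\to\cP$ insert the unit matrix and let $\tau:\cP\to P$ take the supertrace. Then
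\begin{equation}
D\eta=0,\qquad\tau D=0,\qquad\tau\eta=0,\qquad\tau s\eta=8 .
\label{etatau}
\end{equation}
Put $e=\eta\tau$ and $e_\pm=\frac12(e\pm ses)$, and number the three factors of $\cP$ by
$0,1,2$. We have
\begin{equation}
\Omega_{12}=-e,\qquad\Omega_{01}=D_1+4s+e_-,\qquad\Omega_{02}=D_2+4t+e_- .
\label{omegas}
\end{equation}
To check the second formula, note that $\kk$ kills the generator $v_0$ of $P$, so that
$\Omega_{01}(v_0\otimes\Phi)=\sum q_nv_0\otimes q^n\Phi$. Moving $q_n$ to the outside
gives $D_1$ minus two terms. One is $\sum q_nq^n$ acting on $V$, which is $-4\sigma$. The
other is the $\p\otimes\p$ part of $\Omega_{12}$, which is $-e_-$. The third formula is
obtained in the same way.

The operators $X=\Omega_{01}$ and $Y=\Omega_{02}+\Omega_{12}=D_2+4t-e_+$ commute. The part
of $[X,Y]$ which is odd under both $s$ and $t$ is $[D_1,D_2]+[e_-,4t-e_+]$. The second
term vanishes by (\ref{etatau}), so $[D_1,D_2]=0$. The sum $\Gamma=X+Y$ acts on
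$\cP_+\oplus\cP_-$ as
\begin{equation}
\Gamma=\begin{pmatrix}J&D\\ D&0\end{pmatrix},\qquad J=8s-ses .
\label{Gamma}
\end{equation}

Let $N_\pm$ be the kernel of $D$ on $\cP_\pm$. The summand $O=E_0F_8P\oplus E_8F_0P$
consists of the blocks of $\cP$ with core marks at both $0$ and $9$. Neither $P$ nor
$I(\p)$ meets these blocks. So $O\subset N_+$, and $\Gamma=8s$ is invertible on $O$. We
claim that
\begin{equation}
JN_+\subset\im D\qquad\mbox{in all the other blocks.}
\label{claim}
\end{equation}
The proof has three steps, in which $O$ is omitted from $\cP$.

\emph{First step.} Put $N'=D_1N_-+\eta P\subset N_+$. For $\Theta\in N_-$ we have
$Ds\Theta=-2sD_1\Theta$. Hence $\tau sD_1\Theta=0$ and $JD_1\Theta=-4Ds\Theta$. Since also
$J\eta=0$, we get $JN'\subset\im D$.

\emph{Second step.} We show that $N_+=N'+sN''$, where $N''=N'\cap\ker D_1$. The part of
$N_+$ on which $D_1^2$ is invertible lies in $D_1N_-$. It remains to consider $\Phi\in N_+$
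killed by powers of $D_1$ and $D_2$.

Let $\cK=\bC[D_1]\eta P\subset\ker D$. The space $\cK+s\cK$ is stable under $D_1,D_2,s,t$
and contains the images of $e_\pm$. On the quotient of $\cP$ by it, $X=D_1+4s$ and
$Y=D_2+4t$. Filter the part of this quotient where $D_1,D_2$ are nilpotent by the powers
of $(D_1,D_2)$. On the layers, $X=4s$ and $Y=4t$. A vector with $st=1$ would give the joint
eigenvalue $X=Y=\pm4$, which occurs only in $O$. Therefore $\Phi=\Phi_1+s\Phi_2$ with
$\Phi_1,\Phi_2\in\cK\cap\cP_+\subset N'$. Finally $0=D\Phi=-2sD_1\Phi_2$, so
$\Phi_2\in N''$.

\emph{Third step.} Use the Berezin pairing on $P$, and its product with
$\str(\Phi\Phi')$ on $\cP$. Taking adjoints exchanges $s$ with $t$, $D_1$ with $D_2$, and
$\eta$ with $\tau$. So $J$ is self-adjoint and $D\cP_-$ is the orthogonal complement of
$N_+$ in $\cP_+$. By the first two steps it suffices to prove
$\langle Js\Phi,s\Phi'\rangle=0$ for $\Phi,\Phi'\in N''$.

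Write $\Phi=\eta v+D_1\Theta$, so that $\tau s\Phi=8v$. Since $D_2s\Phi'=0$, we have
$8\langle\Phi,s\Phi'\rangle=\langle\tau s\Phi,\tau s\Phi'\rangle$. With
$\Phi_\pm=\frac12(1\pm s)\Phi$ and $\tau_\pm=\tau\Phi_\pm$, it follows that
\begin{equation}
\langle Js\Phi,s\Phi'\rangle=\langle\tau s\Phi,\tau s\Phi'\rangle-\langle\tau\Phi,\tau\Phi'\rangle
=-2\langle\tau_+,\tau'_-\rangle-2\langle\tau_-,\tau'_+\rangle .
\label{pairing}
\end{equation}
By (\ref{omegas}), $(X-4)\Phi_+=\frac12(1-s)\eta\tau_+$. Project this equation to
$F_0P\otimes V^*$. The Kac filtration shows that $F_0P$ is a sum of blocks of $I(V)$ on
which $s=-1$. So the left side projects to zero, and $\eta_0\tau_+=0$. By adjunction,
$F_0$ kills the submodule generated by $\tau_+$. The same argument with $\Omega_{02}$ shows
that $E_8$ kills it. Likewise $F_8$ and $E_0$ kill the submodule generated by $\tau_-$.

The blocks of $P$ are self-dual, and we take them one at a time. If the vertices $1,8$
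carry $<$, then $F_0$ is an equivalence and $\tau_+=\tau'_+=0$. If they carry $>$, then
$\tau_-=\tau'_-=0$. In the remaining case $P$ has the cup $(1,8)$. All four vectors then
lie in the largest submodule $S$ in which no composition factor has a cup $(0,1)$ or
$(8,9)$. It is enough to show that $S\subset S^\perp$.

For $a=0,8$ the module $E_aF_aP$ has an irreducible head and socle with the cup $(a,a+1)$.
Hence every map $P\to E_aF_aP$ kills $S$. Since $P/S^\perp=S^*$ has no such factor either,
every map $E_aF_aP\to P$ has its image in $S^\perp$. Now glue any $\mu$ to the diagram of
$P$. The cup $(1,8)$ and the rays at $0$ and $9$ bound a common region, so this cup lies on
the line through one of those rays, or on a circle. In the first case the surgery with that
ray is injective, and $\Hom(P(\mu),S)=0$. In the second case the kernel of the surgery with
the ray at $9$ consists of the vectors in which the circle is labelled $\xi$. These form the
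image of the reverse surgery. So $S\subset S^\perp$, the expression (\ref{pairing})
vanishes, and (\ref{claim}) is proved.

\medskip
From (\ref{Gamma}) and (\ref{claim}) we get $[\ker\Gamma]=[N_+]+[N_-]-[O]$. Clearly
$[N_+]-[C]=[\cP_+]-[\cP_-]$. Also $C=N_-^*$. The negative supertranspose preserves the
construction and dualises characters, so $[N_-]=[C]$. Altogether,
\begin{equation}
2[C]=[\ker\Gamma]+[O]-[\cP_+]+[\cP_-].
\label{2C}
\end{equation}

\subsection{The kernel of the Casimir operator}

On $E_bF_aP$ the generalised eigenvalue of $\Gamma$ is $a-b$, so the kernel lies in
$\bigoplus_{a=0}^8E_aF_aP$. Fix $a$ and a block of $P$. For the types $(>,\bullet)$,
$(\bullet,<)$ and $(>,<)$, the module $E_aF_aP$ is spanned by $\eta_aP$ and $X\eta_aP$.
Since $\Gamma\eta=0$ and $[\Gamma,X]=0$, it lies entirely in the kernel. Each $K_\nu$ thus
contributes once for every Kac module in $F_aK_\nu$. We call this the \emph{regular}
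contribution.

For the type $(\bullet,\bullet)$, let $\mathcal Z$ be the centre of the block reached by
$F_a$, which has the type $(<,>)$. By the last statement of subsection \ref{diagrams},
$\End(F_a)=\Hom(F_aE_a,\mathrm{Id})$ is free over $\mathcal Z$ with basis $1,X$. In the
diagrams $F_aE_a$ creates a circle, so $1,\xi$ is a basis as well. Hence $X=z_0+z_1\xi$ with
$z_0,z_1\in\mathcal Z$ and $z_1$ invertible. Transposition along the adjunction turns $X$
into $-Y$, fixes $\mathcal Z$, and moves $\xi$ to the other new arc. (It does not depend on
the choice of adjunction, because $\End(F_a)$ is commutative.) Therefore
\begin{equation}
\Gamma=z_1(\xi-\xi'),
\end{equation}
where $\xi$ and $\xi'$ act on the two new arcs.

On $\Hom(P(\mu),E_aF_aP)$ this operator vanishes if the new arcs lie on the same component,
or if both lie on lines. Otherwise its kernel is half of the space. We compare this with the
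regular contribution, which counts the orientations of $\mu$ glued to $P$ in which exactly
one of $a,a+1$ is a $\times$. Suppose that $L(\mu)$ occurs $k>0$ times in $P$. There are
three cases.
\begin{itemize}
\item The vertices $a,a+1$ lie on one component. Then $E_aF_a$ splits off a circle, and both
counts are $k$.
\item They lie on different components, at least one of which is a circle. Then $E_aF_a$
merges these, and both counts are $k/2$.
\item They lie on different lines. These run parallel and $E_aF_a$ makes them turn back, so
both counts are zero.
\end{itemize}
If $L(\mu)$ occurs in $E_aF_aP$ but not in $P$, the new arcs must lie on two different lines,
and the whole space is in the kernel. Let $\chi_a$ be the sum of these exceptional $[L(\mu)]$
over all blocks, with a factor $2$ for each circle. We have shown that
\begin{equation}
[\ker\Gamma]=\sum_\nu n(\nu)[K_\nu]+\sum_{a=0}^8\chi_a ,
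\label{kerGamma}
\end{equation}
where $n(\nu)$ is the number of Kac modules in $K_\nu\otimes V$.

For $a=4$ one new arc closes into a circle, so $\chi_4=0$. For $a=1,2,3$ the surgeries at $a$
and $8-a$ give the same pair of cups, so $\chi_a=\chi_{8-a}$. For $a=8$ the new cup $(8,9)$
must lie on the line through the ray at $10$. Subsection \ref{chars} then gives
$\chi_8=\ell_9R_3$, and similarly $\chi_0=\ell_{-1}R_3$. The terms $\chi_1,\chi_2,\chi_3$ are
listed in Appendix \ref{list}.

\subsection{The supermultiplet of brane charges}

Let $r(\nu)$ be the number of removable corners of $\nu$. Then $n(\nu)$ is $2r(\nu)+2$, reduced
by one if $\nu$ has four rows and by one if it has four columns. Thus
\begin{equation}
\sum_\nu n(\nu)[K_\nu]=2\sum_\nu r(\nu)[K_\nu]+[P]+(w_1-w_8)R_3 .
\label{count1}
\end{equation}

Next, let $u_r,v_r$ be the torus variables of $A,B$, and put
$(z_1,\dots,z_8)=(u_1,\dots,u_4,-v_1^{-1},\dots,-v_4^{-1})$. Up to a monomial, the Weyl
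numerator of $\Lambda\p_+$ is the alternant in $z$ with exponents $1,\dots,8$. The character
$[\kk]-[\p]$ is $(\sum z_i)(\sum z_i^{-1})$. Multiplying the two gives the same alternant plus
the one with exponents $0,2,\dots,7,9$. In the Laplace expansion of the latter, a term has a
plus sign if $0$ and $9$ go to the same set of variables, and a minus sign otherwise. Hence
\begin{equation}
[\cP_+]-[\cP_-]=[P]+[O]-(w_0+w_9)R_3 .
\label{count2}
\end{equation}
Finally $(\ell_9-\ell_{-1})R_3=(w_9-w_8+w_1-w_0)R_3$, since the terms $w_2,\dots,w_7$ vanish on
the core and cancel in pairs on the cups.

Substituting these relations and (\ref{kerGamma}) into (\ref{2C}), and using (\ref{MC}), we
obtain \textbf{the character of the maximal multiplet of brane charges},
\begin{equation}
\boxed{\;[M]=[\bC]+\sum_{\nu\subset4\times4}\big(r(\nu)-1\big)[K_\nu]+(w_0+\ell_9)R_3
+\chi_1+\chi_2+\chi_3\;}
\label{MAIN}
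\end{equation}
With the rules of section \ref{reps}, this gives the multiplicity of every irreducible
supermultiplet. The values in Appendix \ref{dims} give, for $M$ and its principal block
$M^{\rm pr}$,
\begin{align}
\dim M&=1+2^{16}(103{,}616+173{,}184)+4{,}155{,}008{,}480=22{,}295{,}373{,}281,\\
\dim M^{\rm pr}&=1+2^{16}(32{,}458+78{,}046\tfrac12)+2{,}591{,}279{,}840=9{,}833{,}302{,}753 .
\end{align}

\subsection{Irremovable extensions and the allowed sets of branes}

The brane terms can be absorbed by a covariant shift $u\to u+\varphi(u)$ of the supercharges,
with $\varphi(u)\in N$, exactly when the map $M\to N$ extends to $C$. Call an extension
\emph{irremovable} if this happens in none of its nonzero quotients. Outside the principal
block (\ref{MC}) splits, because $P$ is projective. All those charges are therefore removable.

Now let $L$ be irreducible and principal, and let $\varphi:C\to L$ be nonzero. By
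(\ref{Gamma}), $C$ is a quotient of $\coker\Gamma$, and hence of $\bigoplus_aE_aF_aP$. The head
of the principal summand with $a=4$ is trivial and does not contain $\p_\pm$. The other
principal summands are projective covers of irreducible modules $L_a$. The only coincidences
are $L_a=L_{8-a}$ for $a=1,2,3$.

If $\Hom(C,L_a)$ were two dimensional, it would be all of $\Hom(\coker\Gamma,L_a)$. It would
then contain a nonzero $\varphi$ with $\varphi X=(a-4)\varphi$. On $\cP_-$ this reads
$4\varphi s=(a-4)\varphi$, which is impossible for $a=1,2,3$. So $\dim\Hom(C,L_a)\le1$. But $L_a$
differs from the trivial module by one surgery, so it is already a quotient of
$C/M=\ker(P\to\bC)$. Hence every $\varphi$ kills $M$.

Forgetting $\mathrm u(1)_Y$ changes nothing. It identifies only irreducible modules which differ
by a one dimensional twist, and any map splits into its homogeneous parts. We conclude that
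\textbf{the irremovable extensions are exactly the quotients of $M^{\rm pr}$.}

It remains to ask whether the three-brane also needs the string. Consider
\begin{equation}
L_8:\ (2,7)(3,6)(4,5)(8,9),\qquad\qquad L':\ (1,2)(3,6)(4,5)(8,9).
\end{equation}
Both occur in the Kac module $w_2w_3w_4w_9$, which has $h=h'=(5,1,1,1)$. Since $\Lambda\p_-$
removes at most four boxes from a row, all its $\kk$-types have $h_1,h'_1\ge1$. So it contains
no component of $\kk$, $\p_-$ or $S^2\p_-$. It does not contain the $F1/D1$ type
$h=h'=(1,1)$ either. That would require a diagram $\nu$ in the square such that $(5,1,1,1)$
arises from both $\nu$ and $\nu'$ by adding two boxes in different rows. This forces
$\nu=\nu'=(4,1,1)$, which is absurd.

There is a nonsplit sequence $0\to L'\to\hat L\to L_8\to0$, as the two diagrams differ by one
surgery. Lift $I(\p)\to C/M\to L_8$ to a surjection $\varphi:I(\p)\to\hat L$. By the preceding
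paragraph, $\varphi$ factors through $C$ and kills $I(\p_-)$ and the $F1/D1$ charges. If it
killed $M$, then $\hat L$ would be a subquotient of $P/dI(\p_-)$. This module has the character
$w_5w_6w_7w_8$, which does not contain $L'$. Therefore $\varphi(M)=L'$.

So $L'$, together with its conjugate, is an irremovable extension without $F1/D1$ charges. Its
dimension is $\dim L'=6{,}148{,}620>48{,}392$, and hence $H\ne0$ in it. By subsection \ref{nogo}
its five-brane charge is nonzero too. Adding the multiplet of \cite{LP} switches on all three
charges. Thus \textbf{every set of branes occurs, except those with $D3$ and without $D5/NS5$.}

\section{Comments\label{comments}}

The brane multiplets are more tightly linked than was anticipated in \cite{LP}. The three-brane
charge has no multiplet of its own. Even for $H=0$, the string and five-brane multiplets
account for only $899+24{,}196$ of the $983{,}041$ complex charges. The reason is that one
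irreducible component of (\ref{jacobi}) equates a descendant of the string charge with a
descendant of the five-brane charge, without making either vanish.

The simplest case of subsection \ref{nogo}, $Z=\bar Z=0$, has a bosonic counterpart. On a Hermitian
symmetric space, the condition (\ref{traceless}) for $H=\partial\bar\partial f$ is the Hua system.
Buraczewski showed that its solutions are pluriharmonic when the space is not of tube type
\cite{Bur}. For $\mathrm{SU}(p,q)$ this means $p-q\neq0$. Here the role of $p-q$ is played by
$\str\sigma=8$ in (\ref{GG}).

Two questions are not answered here. We have exhibited an extension with $D3$ and $D5/NS5$
charges only, but we have not determined the largest quotient of $M$ of that kind. The algebra
also does not decide which quotient acts in ${\cal N}=4$ super Yang-Mills theory. It does constrain
any such computation: if the surface charges supercommute and obey (\ref{traceless}), then a
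supersymmetry invariant sector annihilated by the five-brane charges is annihilated by the
three-brane charge as well.

\appendix
\section{Evaluation of the character formula}

\subsection{The exceptional diagrams\label{list}}

For $a=1$, and in the blocks with only two cups, no cup encloses the new arcs. Then all that
matters is how $\mu$ joins their four endpoints and the rays, which it does by two arches. The
arcs lie on different propagating lines exactly when $0$ is joined to the leftmost endpoint and
$9$ to the rightmost. Hence
\begin{equation}
\chi_1=\ell_0\ell_8R_2 .
\end{equation}
Likewise two non-principal blocks contribute to each of $\chi_2$ and $\chi_3$, and each
contribution is $\ell_0\ell_8$ times the core.

In the principal block the cups of $E_aF_aP$ are $(1,8)\mathbf{(2,3)}(4,5)\mathbf{(6,7)}$ for $a=2$
and $(1,8)(2,7)\mathbf{(3,4)(5,6)}$ for $a=3$, with the new arcs in bold. No cap may have both ends
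outside $\{1,\dots,8\}$, and at least two caps must have one end outside. So there are at most two
inner caps. They must neither close a bold cup into a circle nor connect the two bold cups. Each
outgoing cap must lead on to an upper ray. Up to the mirror $j\to9-j$, this leaves the diagrams
below. The weight includes both the circles and the mirror image. The character is given up to
translation, and $\mathbf1$ denotes a one dimensional module.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{clclr}
$a$ & caps & weight & character & dimension\\ \hline
2 & $(-1,6)(0,5)(1,2)(3,4)$ & 2 & $-\ell_0^3\ell_2/6+2\cdot\mathbf1$ & $62$\\
  & $(-1,6)(0,3)(1,2)(4,5)$ & 4 & $-\ell_0^3\ell_3/6-\mathbf1$ & $899$\\
  & $(-1,4)(0,3)(1,2)(5,6)$ & 2 & $-\ell_0^3\ell_4/6$ & $5{,}884$\\
  & $(-1,2)(0,1)(3,4)(7,8)$ & 2 & $-\ell_0^2\ell_3\ell_7/2$ & $14{,}294{,}516$\\
  & $(-1,2)(0,1)(4,5)(7,8)$ & 4 & $-\ell_0^2\ell_4\ell_7/2$ & $28{,}952{,}460$\\
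  & $(-1,2)(0,1)(5,6)(7,8)$ & 2 & $-\ell_0^2\ell_5\ell_7/2$ & $31{,}445{,}300$\\ \hline
3 & $(-2,5)(-1,4)(0,1)(2,3)$ & 2 & $-\ell_0^3\ell_2/6+2\cdot\mathbf1$ & $62$\\
  & $(-2,3)(-1,2)(0,1)(6,7)$ & 2 & $-\ell_0^3\ell_6/6$ & $75{,}324$\\
  & $(0,5)(1,4)(2,3)(8,9)$ & 2 & $-\ell_0^3\ell_6/6$ & $75{,}324$\\
  & $(0,3)(1,2)(6,7)(8,9)$ & 2 & $-\ell_0^2\ell_5\ell_7/2$ & $31{,}445{,}300$\\
  & $(0,3)(1,2)(6,9)(7,8)$ & 2 & $\ell_0^2\ell_6^2/4$ & $2{,}208{,}646$
\end{tabular}
\end{center}
In the same notation $[L']=-\ell_0^2\ell_{-3}\ell_4/2$.

\subsection{The dimensions\label{dims}}

A Kac module has the dimension $2^{16}\Delta(x)\Delta(y)/144$, where $\Delta$ is the Vandermonde
determinant. After specialising a character to the $\mathrm u(1)_Y$ variable, the series $\ell_a$
sums to a rational function which is regular at $1$. Dimensions are therefore given by Abel
summation. With $u=2j-9$, this reads
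\begin{equation}
\sum_{j\le a}(-1)^{a-j}f(u)=\tfrac12f(2a-8+\epsilon)
\label{abel}
\end{equation}
for a polynomial $f$. Here $\epsilon^0,\epsilon^2,\epsilon^4,\epsilon^6$ are replaced by the Euler
numbers $1,-1,5,-61$, and the odd powers by zero.

\emph{The Kac terms.} The sums of $2^{-16}\dim K_\nu$ at fixed $r(\nu)$ are as follows. The principal
block consists of the diagrams with $\nu=\nu'$.
\begin{center}
\begin{tabular}{lrrrrr|r}
$r(\nu)$ & 0 & 1 & 2 & 3 & 4 & weighted by $r-1$\\ \hline
all & 1 & 2447 & 26655 & 32337 & 4096 & 103616\\
principal & 1 & 817 & 4537 & 7817 & 4096 & 32458
\end{tabular}
\end{center}

\emph{The term $(w_0+\ell_9)R_3$.} Summing the twenty terms of $R_3$, or its eight principal terms,
gives
\begin{equation}
2^{-16}\dim w_jR_3=\tfrac29(u^6-17u^4+79u^2+225)
\quad\mbox{or}\quad\tfrac1{576}(55u^6-791u^4+7945u^2+12375).
\end{equation}
By (\ref{abel}), $2^{-16}\dim(w_0+\ell_9)R_3$ is $94784+78400=173184$. Its principal part is
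$42874+35172\frac12=78046\frac12$.

\emph{Products of two $\ell$'s.} For a core at $u=\pm b,\pm c$, the dimension of $\ell_0\ell_8$ times
the core is $\frac29bc\,(m_0m_2+m_1^2)$. Here $m_k$ is $u^k(u^2-b^2)(u^2-c^2)$ evaluated at
$u=8+\epsilon$.
\begin{center}
\begin{tabular}{ccrrrr}
$a$ & $(b,c)$ & $m_0$ & $m_1$ & $m_2$ & dimension\\ \hline
1 & $(1,3)$ & 3096 & 23040 & 168840 & $702{,}380{,}160$\\
2 & $(1,7)$ & 616 & 3840 & 22680 & $44{,}670{,}080$\\
3 & $(5,7)$ & 280 & 1536 & 7560 & $34{,}814{,}080$
\end{tabular}
\end{center}
The principal part of $\chi_1$ is $\ell_0\ell_8(w_3+w_6)(w_4+w_5)$. Formula (\ref{abel}) gives
$228{,}556{,}672$ for $\ell_0\ell_8w_5w_6$ and $929{,}626{,}112$ for $\ell_0\ell_8w_4w_6$. The other
two terms are their mirror images.

\emph{Products of four $\ell$'s.} Define polynomials $p_k$ and $g_k$ by
\begin{equation}
\sum p_k(u)z^k=(1-z^2)^{-1/2}\Big(\frac{1+z}{1-z}\Big)^{u/2},\qquad
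\sum g_k(m)z^k=\Big(\frac{1+z}{1-z}\Big)^m .
\end{equation}
Since $e^{\theta\epsilon}$ evaluates to $1/\cosh\theta$, the product $p_j(\epsilon)p_k(\epsilon)$
evaluates to $(-1)^k\delta_{jk}$. Also $p_k(u+2m)=\sum_lg_{k-l}(m)p_l(u)$. Expanding both Vandermonde
determinants in $p_0,\dots,p_3$ gives
\begin{equation}
\dim\frac{\ell_0^3\ell_m}{6}=\tr\mathsf M_m,\qquad
\dim\frac{\ell_0^2\ell_m\ell_n}{2}=\tr\mathsf M_m\tr\mathsf M_n-\tr(\mathsf M_m\mathsf M_n),
\end{equation}
where $(\mathsf M_m)_{jk}=\sum_{l\ge0}(-1)^{k+l}g_{j-l}(m)g_{k-l}(m)$ for $0\le j,k\le3$. This yields
the last column of the table in Appendix \ref{list}, and $\dim L'=6{,}148{,}620$.

The exceptional terms therefore have the following dimensions.
\begin{center}
\begin{tabular}{lrrr}
 & principal block & other blocks & total\\ \hline
$\chi_1$ & $2{,}316{,}365{,}568$ & $1{,}404{,}760{,}320$ & $3{,}721{,}125{,}888$\\
$\chi_2$ & $207{,}304{,}960$ & $89{,}340{,}160$ & $296{,}645{,}120$\\
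$\chi_3$ & $67{,}609{,}312$ & $69{,}628{,}160$ & $137{,}237{,}472$\\ \hline
sum & $2{,}591{,}279{,}840$ & $1{,}563{,}728{,}640$ & $4{,}155{,}008{,}480$
\end{tabular}
\end{center}

\end{document}
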